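\documentclass[11pt]{amsart}
\usepackage{amssymb,fullpage,hyperref}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{corollaryA1}{Corollary A1}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\F}{\mathbf F}
\newcommand{\W}{\mathcal W}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\spc}{\mathrm{sp}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
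\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Symb}{Symb}

\title{The $\mu$-invariants of the Fredholm series of $U_p$\\ in arbitrary tame level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
For every prime $p$ and every tame level $\Gamma_0(N)$, we determine the $\mu$-invariants of all but finitely many coefficients of the Fredholm series of $U_p$. If $p\geq5$ then only finitely many coefficients vanish modulo $p$, and none do once $p$ is large compared to $N$. For $p=2,3$ the $\mu$-invariants eventually follow an explicit periodic pattern. We deduce that the zeroes of the coefficients can accumulate at the boundary of weight space, which answers a question of Bergdall and Pollack.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Fredholm series of $U_p$ on overconvergent cuspforms has coefficients in an Iwasawa algebra, and its reduction modulo $p$ governs the slopes near the boundary of weight space. Bergdall and Pollack \cite{BP} proved that in tame level one every coefficient survives this reduction. In higher level they found coefficients that do not, and showed that infinitely many do. They used this to derive the arithmetic parts of the spectral halo conjecture from its qualitative part.

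In this paper we find the form that their non-vanishing theorem takes in an arbitrary level. Outside a short list of cases with $p\leq3$, all but finitely many coefficients are non-zero modulo $p$. The listed cases are true exceptions, caused by automorphisms of $X_0(N)$, and for them we compute the exact power of $p$ that occurs.

\subsection{}
Let $p$ be a prime and $N\geq1$ an integer prime to $p$, with $r$ distinct prime factors. Write $v$ for the $p$-adic valuation with $v(p)=1$. Put $q=p$ for odd $p$ and $q=4$ for $p=2$, so that $\Z_p^\times=\Delta\times\Gamma$ with $\Delta$ finite and $\Gamma=1+q\Z_p$. The two projections are $\omega$ and $\langle\cdot\rangle$. A generator $\gamma$ of $\Gamma$ identifies $\Lambda=\Z_p[\![\Gamma]\!]$ with $\Z_p[\![w]\!]$, where $w=[\gamma]-1$. For $f\in\Lambda$ we let $\mu(f)\leq\infty$ be the exponent of the largest power of $p$ dividing $f$. If $f\neq0$, then $\lambda(f)$ is the $w$-adic valuation of $p^{-\mu(f)}f \bmod p$.

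Fix an even character $\eta$ of $\Delta$, and let $\W_\eta$ be the disc of weights $\kappa$ with $\kappa|_\Delta=\eta$. By Coleman \cite{ColBanach} (see also \cite[\S2]{BP}) there is a series
\[
P(t)=\sum_{i\geq0}a_{i,\eta}t^i\in1+t\Lambda[\![t]\!]
\]
whose value $P(\kappa,t)$ at $\kappa\in\W_\eta$ is $\det(1-tU_p)$ on the space $S^\dagger_\kappa(N)$ of overconvergent cuspforms of tame level $\Gamma_0(N)$. We usually write $a_i$ for $a_{i,\eta}$.

\subsection{}
Theorem A of \cite{BP} says that $\mu(a_i)=0$ for all $i$ when $N=1$. Corollary A2 there gives $\mu(a_i)=0$ for infinitely many $i$ in any level. Theorem B there shows that if the Newton polygon of $P(\kappa,t)$ behaves uniformly near the boundary, then $\mu(a_i)=0$ at its break points and its slopes form arithmetic progressions.

The halo conjecture has since been proved for odd $p$ by Diao and Yao \cite{DY}, building on the work of Liu, Wan and Xiao \cite{LWX} for definite quaternion algebras. Thus $\mu(a_i)=0$ along certain arithmetic progressions of indices. To our knowledge this is the strongest earlier result in general level. These theorems, and refinements such as \cite{LTXZ}, describe Newton polygons, and a Newton polygon only bounds a coefficient from below when its index is not a break point.

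\subsection{}
Our first theorem concerns all indices.

\begin{theoremA}
\leavevmode
\begin{enumerate}
\item[(a)] We have $\mu(a_{i,\eta})=0$ for all sufficiently large $i$, except when
\begin{itemize}
\item $p=3$ and $4\,\|\,N$, or
\item $p=2$, $N>1$, and $N$ is not a prime power congruent to $7$ modulo $8$.
\end{itemize}
In these two cases $\mu(a_{i,\eta})>0$ for every $i$ prime to $p$.
\item[(b)] For each $\varepsilon>0$ there is a constant $C_\varepsilon$ such that if $p>C_\varepsilon N^{2+\varepsilon}$, then $\mu(a_{i,\eta})=0$ for all $i$ and all even $\eta$.
\item[(c)] For each odd $p$, the number of $i$ with $\mu(a_{i,\eta})>0$ is unbounded as $N$ runs over the square-free levels.
\end{enumerate}
\end{theoremA}

Part (c) shows that the words ``sufficiently large'' cannot be removed from (a) for any odd $p$. Parts (a) and (b) together give the following.

\begin{corollaryA1}
For each $N$, only finitely many triples $(p,\eta,i)$ with $p\geq5$ and $p\nmid N$ satisfy $\mu(a_{i,\eta})>0$.
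\end{corollaryA1}

\subsection{}\label{ss:nu}
Theorem A(a) comes from a formula valid for all $p$ and $N$. For $n\in\Z$ put
\[
e(n)=\begin{cases}
r+1&\text{if $p=2$, $9\,\|\,N$ and $n$ is even,}\\
r&\text{in the other cases with $p=2$,}\\
1&\text{if $p=3$ and $4\,\|\,N$,}\\
0&\text{otherwise.}
\end{cases}
\]
Define $\nu(i)=\max(0,e(i)-v(i))$ for $i\in\Z$, with one modification: if $(p,N)=(2,9)$ and $i\equiv2\bmod4$, then $\nu(i)=2$. The function $\nu$ has period $p^J$, where $J=e(p)$.

In \S\ref{ss:special} we define a polynomial $\Psi=\sum\psi_jt^j\in1+t\Lambda[t]$ as a finite Euler product coming from the ordinary fixed points of Atkin--Lehner involutions. It equals $1$ unless $p=2$ and $N$ has a divisor $d\equiv7\bmod8$ with $(d,N/d)=1$. Set
\[
\mu^*(i)=\min_j\{\mu(\psi_j)+\nu(i-j)\}.
\]
This is again periodic, and $\mu^*=\nu$ when $\Psi=1$.

\begin{theoremB}[Theorem \ref{thm:exact}]
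For all $p$, $N$ and even $\eta$, we have $\mu(a_{i,\eta})\geq\mu^*(i)$ for every $i$, with equality for all sufficiently large $i$.
\end{theoremB}

For $(p,N)=(2,3)$ it was shown in \cite[\S4]{BP} that $\mu(a_i)=0$ exactly when $i$ is even.

\subsection{}
In \cite[\S4.2]{BP} it is asked whether the zeroes of all the $a_i$ lie in one disc $v(w)\geq\delta$ with $\delta>0$. This would be a coefficient-by-coefficient strengthening of the halo conjecture. It is false, already for $p=2$ and $N=7$.

\begin{theoremC}[Theorem \ref{thm:zeroes}]
Let $p=2$ and let $N\equiv7\bmod8$ be a prime power. There are a constant $C$ and an infinite arithmetic progression of indices $i$ for which $a_i$ has a zero $w_i$ with $0<v(w_i)\leq C/i$.
\end{theoremC}

\subsection{}
We start, as \cite{BP} does, from Koike's trace formula, which writes $a_i$ as a finite sum in $\Z_p[\Gamma]$. Bergdall and Pollack isolate the coefficient of the identity element. In Section \ref{sec:trace} we separate all the coefficients, by factoring $P$ into independent pieces indexed by imaginary quadratic fields. The problem is then to find enough fields whose piece is non-trivial modulo $p$, in degrees that we can control.

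This is done in Section \ref{sec:terms}. If there were too few fields, the positive-slope part of the trace of $U_p^n$ would vanish modulo $p$ along a progression of exponents $n$. Atkin--Lehner theory near the boundary would then extend the trace formula for the ordinary part to \emph{negative} $n$, with the contribution of the cusps missing. That is incompatible with a linear recurrence unless $p$ divides the number of rational cusps.

Playing Atkin--Lehner theory against Coleman's classicality theorem is an idea of \cite{BP} and \cite{LWX}. Using the cusp term to force class numbers to be indivisible is in the spirit of \cite{Hartung,BRR}. We also need a factorization of $P$ over the boundary annulus. For odd $p$ it is essentially contained in \cite{DY}. Since we need $p=2$ as well, Section \ref{sec:boundary} gives a proof, which follows \cite{LWX} and \cite{DY}.

Our argument gives no explicit value for ``sufficiently large'' in Theorems A(a) and B. It also leaves the question on zeroes open for odd $p$.

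\section{The trace formula and imaginary quadratic fields}\label{sec:trace}

In this section we give a formula for $\mu(a_i)$ and prove parts (b) and (c) of Theorem A.

\subsection{}
For $n\geq1$ let $T_n\in\Lambda$ be the trace of $U_p^n$, so that $P=\exp(-\sum T_nt^n/n)$. For $x\in\Z_p^\times$ put $[x]_\eta=\eta(\omega(x))[\langle x\rangle]$. If $p\nmid s$, let $\rho_{s,n}\in\Z_p^\times$ be the unit root of $X^2-sX+p^n$. Koike's formula (\cite{Koike}, \cite[\S2 and Appendix II]{BP}) is
\begin{equation}\label{eq:koike}
T_n=-c_n-\sum_{\substack{1\leq s<2p^{n/2}\\p\nmid s}}\frac{H_N(s,n)}{\rho_{s,n}^2-p^n}\,[\rho_{s,n}]_\eta.
\end{equation}
The constants are those of the Eichler--Selberg formula, and we use their standard description as point counts on $X_0(N)$ over $\F_{p^n}$:
\[
c_n=\sum_{\substack{d\mid N\\(d,N/d)\,\mid\,p^n-1}}\varphi((d,N/d)),\qquad
H_N(s,n)=\sum_{(E,C)}\frac2{\#\Aut(E,C)}.
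\]
Here $c_n$ counts rational cusps. The second sum is over isomorphism classes of elliptic curves $E/\F_{p^n}$ with Frobenius trace $s$, equipped with a rational cyclic subgroup $C$ of order $N$. In particular $H_1(s,n)$ is the Hurwitz class number $H(4p^n-s^2)$. We also put
\[
\mathcal E(t)=\exp\Big(-\sum_{n\geq1}c_n\frac{t^n}n\Big)=\prod_{d\mid N}\ \prod_{\xi\bmod(d,N/d)}(1-\xi(p)t)\in\Z[t],
\]
where $\xi$ runs over Dirichlet characters.

\begin{lemma}\label{lem:cusps}
We have $v(c_n)\geq e(n)$, with equality if $n=p^j$ for some $j\geq0$.
\end{lemma}

\begin{proof}
The number $c_n$ is a product over the prime powers $\ell^a\,\|\,N$. The factor at $\ell^a$ is $(\ell+1)\ell^{a/2-1}$ if $a$ is even and $\ell^{a/2}\mid p^n-1$. Otherwise it is twice a power of $\ell$. This gives the inequality.

Let $n=p^j$. A factor has valuation greater than $v(2)$ only if it is of the first kind and $q\mid\ell+1$. The order of $p$ modulo $\ell$ then divides $(p^j,\ell-1)$, which is $1$ for odd $p$ and at most $2$ for $p=2$. So either $(p,\ell)=(3,2)$, or $(p,\ell)=(2,3)$ and $j\geq1$. In both cases $\ell^2\nmid p^n-1$, so $a=2$.
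\end{proof}

\subsection{}
Fix an embedding $\bar\Q\to\bar\Q_p$. From now on $K$ denotes an imaginary quadratic field in which $p$ splits, so $K\subset\Q_p$. Let $\mathfrak p_K$ be the prime above $p$ that is \emph{not} induced by this inclusion, and let $f_K$ be its order in the class group. Choose a generator $\pi_K\in\Z_p^\times$ of $\mathfrak p_K^{f_K}$. The element $g_K=\langle\pi_K\rangle\in\Gamma$ does not depend on the choice. The discriminant of $K$ is at most $4p^{f_K}$ in absolute value, so each value of $f_K$ occurs finitely often.

\begin{lemma}\label{lem:indep}
The $g_K$ form a basis of a free abelian subgroup $\Pi\subset\Gamma$.
\end{lemma}

\begin{proof}
Suppose that $\prod g_K^{n_K}=1$, so that $\prod\pi_K^{n_K}$ is a root of unity. Let $\epsilon_K$ be the quadratic character of $\mathrm{Gal}(\bar\Q/\Q)$ attached to $K$. Then $v(\sigma\pi_K)=f_K(1-\epsilon_K(\sigma))/2$ for every $\sigma$. Hence $\sum n_Kf_K(1-\epsilon_K)=0$, and linear independence of characters gives $n_K=0$ for all $K$.
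\end{proof}

We grade $\Z_p[\Pi]$ by $\deg g_K=f_K$. If $K=\Q(\rho_{s,n})$, then $\rho_{s,n}$ generates $\mathfrak p_K^n$. So $f_K\mid n$ and $\langle\rho_{s,n}\rangle=g_K^{n/f_K}$, and \eqref{eq:koike} takes the form
\begin{equation}\label{eq:fields}
T_n=-c_n-\sum_{K:\,f_K\mid n}b_{K,n}[g_K]^{n/f_K},\qquad b_{K,n}\in\Z_p.
\end{equation}
In particular $T_n+c_n$ is homogeneous of degree $n$. If the only units of $K$ are $\pm1$, then exactly one $s$ contributes to $b_{K,n}$. Put $b_{K,n}=0$ when $f_K\nmid n$, and define
\[
Z_0=\mathcal E^{-1}=\sum_iz_{0,i}t^i,\qquad Z_K=\exp\Big(\sum_nb_{K,n}\frac{t^n}n\Big)=\sum_iz_{K,i}t^i.
\]
Exponentiating \eqref{eq:fields} gives
\begin{equation}\label{eq:product}
P=Z_0\prod_KP_K,\qquad P_K=\sum_{f_K\mid i}z_{K,i}[g_K]^{i/f_K}t^i.
\end{equation}

\begin{proposition}\label{prop:min}
All $z_{K,i}$ lie in $\Z_p$, and
\[
\mu(a_i)=\min\Big\{v(z_{0,i_0})+\sum_Kv(z_{K,i_K})\ :\ i_0+\sum_Ki_K=i\Big\}.
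\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:indep}, different decompositions of $i$ contribute to different elements of $\Gamma$ when \eqref{eq:product} is expanded. Finitely many elements of $\Gamma$ stay distinct in a suitable finite quotient. So a finite sum $\sum x_g[g]$ lies in $\Lambda$ only if all $x_g$ lie in $\Z_p$, and its $\mu$-invariant is then $\min v(x_g)$. Finally, $z_{K,i}$ is itself a coefficient of $a_i$.
\end{proof}

\subsection{}
When $p$ is large, the fields with $f_K=1$ are enough.

\begin{proof}[Proof of Theorem A(b)]
We may assume $p\geq5$. Let $c=\deg\mathcal E$, so $1\leq c\ll_\delta N^{1/2+\delta}$ for every $\delta>0$. Put $z_{0,i}=0$ for $i<0$. For each $i\geq0$, one of $z_{0,i},\dots,z_{0,i-c+1}$ is a unit. Otherwise the relation $\mathcal EZ_0=1$ would make $Z_0$ a polynomial modulo $p$, which is impossible because $\mathcal E$ is non-constant modulo $p$. By Proposition \ref{prop:min} it now suffices to find $c-1$ fields for which $z_{K,1}=b_{K,1}$ is a unit.

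A monic quadratic has at most $2^r\sqrt N$ roots modulo $N$. So $x+p/x$ takes at least $\varphi(N)/(2^r\sqrt N)$ values as $x$ runs over $(\Z/N)^\times$. It follows that $X^2-sX+p$ has a root modulo $N$ for at least
\[
\lfloor2\sqrt p/N\rfloor\,\varphi(N)/(2^r\sqrt N)
\]
integers $1\leq s<2\sqrt p$. This exceeds $c+5$ if $p>C_\varepsilon N^{2+\varepsilon}$ and $C_\varepsilon$ is large. At most five of these $s$ belong to $\Q(\sqrt{-1})$ or $\Q(\sqrt{-3})$, and the others give distinct fields.

For each of the others, $H_N(s,1)$ is an integer. It is positive: by Deuring's theorem there is a curve with endomorphism ring $\Z[\rho_{s,1}]$, and its $N$-torsion $\Z[\rho_{s,1}]/N$ contains a Frobenius-stable cyclic subgroup of order $N$. On the other hand
\[
H_N(s,1)\leq[\mathrm{SL}_2(\Z):\Gamma_0(N)]\,H(4p-s^2)\ll_\delta N^{1+\delta}p^{1/2+\delta}.
\]
This is less than $p$ after enlarging $C_\varepsilon$, so $b_{K,1}$ is a unit.
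\end{proof}

\begin{proof}[Proof of Theorem A(c)]
Fix $I$. For each pair $(s,n)$ in \eqref{eq:koike} with $n\leq I$, choose an odd prime modulo which $s^2-4p^n$ is not a square. Let $N$ be a square-free multiple of these primes with $p\nmid N$ and $r\equiv1\bmod(p-1)$. Then $H_N(s,n)=0$ for $n\leq I$, so $a_i=\binom{2^r-1+i}{i}$ for $i\leq I$. Since $2^r-1\equiv1\bmod p$, Kummer's theorem shows that $p\mid a_i$ whenever $i\leq I$ and $i\equiv-1\bmod p$.
\end{proof}

\section{Factoring the Fredholm series near the boundary}\label{sec:boundary}

In this section we cut $P$ into pieces according to slope, uniformly over the annulus $0<v(w)<1$.

\subsection{}
For a power series $G$ with $G(0)=1$, define $s_n(G)$ for $n\geq1$ by $-tG'/G=\sum s_n(G)t^n$. These are the power sums of the inverse roots of $G$. If $G$ is a polynomial with invertible leading coefficient, then $s_n(G)$ is the trace of $A^n$ for an invertible companion matrix $A$, and this defines $s_n(G)$ for all $n\in\Z$. On a progression of difference $M$, the sequence $s_n(G)$ then satisfies the linear recurrence given by the characteristic polynomial of $A^M$. This recurrence can be run in both directions.

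Let $\m=(p,w)\subset\Lambda$. A series $\sum x_it^i$ is \emph{entire} if $x_i\in\m^{n_i}$ with $n_i/i\to\infty$. Equivalently, it is entire over the disc $v(w)\geq1$. By Weierstrass preparation, an entire $G\in1+t\Lambda[\![t]\!]$ factors as $G^\ord G^+$. Here $G^\ord\in1+t\Lambda[t]$ has unit leading coefficient, and $G^+\equiv1\bmod\m$ is entire. This applies to $P$, and we write
\[
O_n=s_n(P^\ord)\quad(n\in\Z),\qquad T_n^+=s_n(P^+)\quad(n\geq1).
\]
Thus $T_n=O_n+T_n^+$, and $T_n^+\to0$ in $\Lambda$ as $n\to\infty$.

\subsection{}\label{ss:classical}
The letter $\chi$ will always denote a primitive character of conductor $p^m\geq q^2$. For every $k\in\Z$, the valuation of $w$ at the weight $z^k\chi$ is $v_\chi=1/\varphi(p^m/q)$. Note that $1/v_\chi$ is a multiple of $|\Delta|$.

Suppose that $k\geq2$ and that $z^k\chi$ is even. Let $S_k(\chi)$ be the space of cuspforms of level $Np^m$ and character $\chi$. We recall two facts.

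First, the eigenvalues of $U_p$ on $S_k(\chi)$ have complex absolute value $p^{(k-1)/2}$. They are the numbers $p^{k-1}/\beta$, where $\beta$ runs over the eigenvalues on $S_k(\chi^{-1})$ \cite[\S4.6]{Miyake}. Second,
\begin{equation}\label{eq:theta}
P(z^k\chi,t)=\det\big(1-tU_p\mid S_k(\chi)\big)\cdot P(z^{2-k}\chi,p^{k-1}t)\,\mathcal E(p^{k-1}t).
\end{equation}
This is Coleman's classicality theorem together with its boundary case (\cite{ColHigher}; see \cite[\S3]{BP}). It can also be read off from \eqref{eq:koike}, since $T_n(z^k\chi)-p^{n(k-1)}(T_n(z^{2-k}\chi)+c_n)$ is, term by term, the Eichler--Selberg expression for the trace of $U_p^n$ on $S_k(\chi)$. In particular, all eigenvalues of slope less than $k-1$ are classical.

\subsection{}
Let $R=\Z_p[\![w,u]\!]/(wu-p)$. This is a regular local ring containing $\Lambda$, with maximal ideal $\n=(w,u)$. We have $\m\subset wR$, $R/u=\F_p[\![w]\!]$ and $R/w=\F_p[\![u]\!]$. The $u$-adic valuation on $R[1/w]$ extends $\mu$, and we denote it by $\mu$ too. Elements of $R$ can be evaluated at weights with $0<v(w)<1$, and the values of elements of $u^bR$ have valuation at least $b(1-v(w))$. Let $R\langle t\rangle$ be the ring of series whose coefficients tend to zero $\n$-adically.

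From now on $h$ is a positive multiple of $|\Delta|$. If $G\in1+t\Lambda[\![t]\!]$ is entire, there is a unique integer $c$ such that
\[
G_h(t):=w^cG(w^{-h}t)
\]
lies in $R\langle t\rangle$ and is not divisible by $w$. Since $R/w$ is a domain, $(G_1G_2)_h=(G_1)_h(G_2)_h$.

\begin{proposition}\label{prop:halo}
\leavevmode
\begin{enumerate}
\item[(a)] For every $h$, the series $P_h$ and $(P^+)_h$ are non-zero modulo $\n$.
\item[(b)] There is an integer $D$ such that every slope of the $w$-adic Newton polygon of $P^+\bmod p$ has multiplicity at most $D$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: an auxiliary series.} Choose a prime $\ell\equiv11\bmod12$ not dividing $Np$. The group $\mathcal G=\Gamma_0(N\ell q)/\{\pm1\}$ is torsion-free. The set of cusps $\mathcal C=\Z_{(\ell)}\subset\mathbf P^1(\Q)$ is stable under $\mathcal G$ and under $\smat p001$. The Borel--Serre compactification of the modular curve has boundary $\partial=\partial_{\mathcal C}\sqcup\partial'$, with both parts non-empty. It therefore retracts onto the union of $\partial_{\mathcal C}$ and finitely many arcs with ends on $\partial_{\mathcal C}$. Passing to the universal cover, we see that $\Div^0(\mathcal C)$ is a free $\Z[\mathcal G]$-module of some finite rank $\tau$. So
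\[
\Symb(V):=\Hom_{\mathcal G}(\Div^0(\mathcal C),V)\cong V^\tau
\]
for every right $\mathcal G$-module $V$.

Take for $V$ the continuous functions $\Z_p\to\Lambda$. An integral matrix $\delta=\smat abcd$ with $q\mid c$, $p\nmid d$ and $\det\delta\neq0$ acts by
\[
(f|\delta)(x)=(cx+d)^{-2}[cx+d]_\eta\,f\Big(\frac{ax+b}{cx+d}\Big).
\]
The double coset of $\smat p001$ defines an operator $U$ on $\Symb(V)$. It is a $\tau\times\tau$ matrix whose entries are integral combinations of such $\delta$ with $p\mid a$. For these $\delta$, \cite[Proposition 3.14]{LWX} states, for every prime $p$, that the coefficient of $\binom xi$ in the Mahler expansion of $\binom xj|\delta$ lies in $\m^{\max(0,i-\lfloor j/p\rfloor)}$. Summing principal minors of $U$ in the Mahler basis, we obtain an entire series $Q=\det(1-tU)$ whose $i$-th coefficient lies in $\m^{L(i)}$, where
\[
L(i)=\sum_{0\leq j<i}\big(\lfloor j/\tau\rfloor-\lfloor j/p\tau\rfloor\big).
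\]

\emph{Step 2: classical weights.} Given $h$, let $k=1+h/|\Delta|$, and choose $\chi$ of conductor $q^2$ with $z^k\chi\in\W_\eta$. Specialize to this weight. Rescale the Mahler basis to $\varpi^j\binom xj$, where $0<v(\varpi)\leq v_\chi/p$. Row $i$ of each $\delta$ above then has valuation at least $(p-1)iv(\varpi)$. So $U$ is compact on the resulting Banach space, and its Fredholm series is $Q(z^k\chi,t)$. Let $V_0$ be the space of functions that are polynomial of degree at most $k-2$ on each coset of $q\Z_p$. Their Mahler coefficients decay exponentially. Hence, for $v(\varpi)$ small, $\Symb(V_0)$ is a $U$-stable subspace. Its dimension is $d=\tau q(k-1)$.

The module $V_0$ is induced from the stabilizer of $q\Z_p$, which is conjugate to $\Gamma_0(N\ell q^2)$, and it has no invariants or coinvariants. So $\Symb(V_0)$ has a $U$-stable filtration with pieces
\[
H^0(\partial_{\mathcal C},V_0),\qquad H^1_!(\mathcal G,V_0),\qquad H^1(\partial',V_0).
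\]
We apply Shapiro's lemma and the Eichler--Shimura isomorphism (compare \cite[\S2]{DY}), noting that the Fricke involution carries $U$ to the usual $U_p$. The eigenvalues on the middle piece are those of $U_p$ on cuspforms of weight $k$, level $N\ell q^2$ and character $\chi$, each taken twice. The slopes on each of $H^0(\partial,V_0)$ and $H^1(\partial,V_0)$ are those of the corresponding Eisenstein series. As $\chi$ is primitive, half of these are $0$ and half are $k-1$. The Atkin--Lehner operator at $\ell$ commutes with $U$ and exchanges $\partial_{\mathcal C}$ with $\partial'$, so the same is true of the two outer pieces.

By \S\ref{ss:classical}, the $d$ slopes on $\Symb(V_0)$ for $\chi$ and the $d$ slopes for $\chi^{-1}$ therefore add up to $d(k-1)$. On the other hand $L(d)=dh/2$. So Step 1, applied on both components, shows that each of the two sums is at least $v_\chi L(d)=d(k-1)/2$. Equality must hold. Thus the slopes on $\Symb(V_0)$ are the $d$ smallest slopes of $Q(z^k\chi,t)$, and the Newton polygon passes through $(d,v_\chi L(d))$.

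The increments $L(j+1)-L(j)$ are non-decreasing, and they equal $h$ exactly when $d-\tau\leq j<d+\tau$. This has two consequences. First, the remaining slopes of $Q(z^k\chi,t)$ are at least $hv_\chi=k-1$. Second, $w^{hd-L(d)}Q(w^{-h}t)$ lies in $R\langle t\rangle$ and has Gauss norm $1$ at $z^k\chi$. It is therefore equal to $Q_h$, and its reduction modulo $\n$ is non-zero and supported in degrees between $d-\tau$ and $d+\tau$. Reducing modulo $u$, we find that the number of slopes at most $h$ of $Q\bmod p$ is within $\tau$ of $d=\tau qh/|\Delta|$. So the slopes of $Q\bmod p$ have bounded multiplicity.

\emph{Step 3: passage to $P$.} Let $\tilde P$ be the series $P$ for tame level $N\ell$. At the weights of Step 2, $Q$ and $\tilde P^2$ have the same inverse roots of slope in $(0,k-1)$. So $Q^+\equiv(\tilde P^+)^2\bmod p^{k-1}$ there. Replacing $k$ by $k+|\Delta|p^j$ and letting $j\to\infty$ turns this congruence into an equality. It holds at infinitely many weights, hence $Q^+=(\tilde P^+)^2$.

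The trace map exhibits the forms of tame level $N$ as a $U_p$-stable direct summand of those of tame level $N\ell$, in families. So $\tilde P/P$ is entire, and $P^+$ divides $Q$ with entire quotient. This proves (b) and, by multiplicativity, (a) for $P^+$. Finally, $(P^\ord)_h$ has unit leading coefficient, which gives (a) for $P$.
\end{proof}

\subsection{}
By Weierstrass preparation and Hensel's lemma, $(P^+)_h=F_1F_2F_3$. Here $F_1$ is monic and congruent to a power of $t$ modulo $\n$, $F_2$ is monic with unit constant term, and $F_3$ is a unit of $R\langle t\rangle$. The product of the three constant terms is a power of $w$. Substituting $w^ht$ for $t$ and dividing by the constant terms, we get a factorization over $R[1/w]$,
\[
P^+=P^{<h}\,P^{=h}\,P^{>h}.
\]
The first two factors are polynomials with invertible leading coefficients. At a weight with $0<v(w)<1$, the three factors carry the positive slopes that are less than, equal to, and greater than $hv(w)$. The same holds modulo $u$ for the $w$-adic valuation. The roots of $F_1$ and $F_2$ are integral over $R$, and $F_3'/F_3\in R\langle t\rangle$. So for $n\geq1$,
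\begin{gather}
w^{hn}s_{-n}(P^{<h})\in R,\qquad w^{hn}s_{-n}(P^{=h})\in R,\label{eq:head}\\
w^{-hn}s_n(P^{>h})\in R,\qquad w^{-hn}s_n(P^{>h})\to0\ \text{ as }n\to\infty.\label{eq:tail}
\end{gather}

\section{Traces with many terms}\label{sec:terms}

In this section we show that many fields contribute to \eqref{eq:fields}, and we prove Theorem A(a) for $p\geq5$.

\subsection{}
Fix a multiple $M$ of $\varphi(N)$ and an integer $0<n_0<M$. Let $\mathcal N=n_0+M\Z$ and $c=c_{n_0}$. Then $c_{|n|}=c$ for all $n\in\mathcal N$. For $b\geq0$ consider the condition
\[
(V_b)\qquad\mu(s_n(P^{<h}))\geq b\ \text{ and }\ \mu(s_n(P^{=h}))\geq b\quad\text{for all $h$ and all positive $n\in\mathcal N$.}
\]
It always holds for $b=0$. The next proposition is the central point of the paper.

\begin{proposition}\label{prop:key}
If $(V_b)$ holds, then $\mu(T_n^+)\geq b$ for all positive $n\in\mathcal N$, and $p^b$ divides $c$.
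\end{proposition}

\begin{proof}
We may assume $b\geq1$. Let $S=(\Z/p^b)[\Pi]$, a graded subring of $\Lambda/p^b$.

\emph{Step 1: positive exponents.} Let $n\in\mathcal N$ be positive. By $(V_b)$ and \eqref{eq:tail}, $T_n^+$ lies in $u^bR+w^{hn}R$ for every $h$. Hence $\mu(T_n^+)\geq b$. By \eqref{eq:fields}, the class of $O_n+c$ modulo $p^b$ is a homogeneous element of $S$ of degree $n$.

\emph{Step 2: negative exponents.} Now let $n>0$ with $-n\in\mathcal N$. Running the recurrences backwards shows that the inequalities in $(V_b)$ hold on all of $\mathcal N$. So both elements in \eqref{eq:head} lie in $u^bR$.

Fix $k>b$ with $k\equiv1\bmod|\Delta|$. Let $\chi$ be such that $\kappa=z^{2-k}\chi$ lies in $\W_\eta$. Then $z^k\chi$ also lies in $\W_\eta$, and $z^k\chi^{-1}=z^2\kappa^{-1}$. We use a star for pullback along $\kappa\mapsto z^2\kappa^{-1}$. Thus $T_n^*=O_n^*+T_n^{+*}$ are the elements of $\Lambda$ obtained from the traces on the component $\omega^2\eta^{-1}$ by the substitution $[g]\mapsto g^2[g]^{-1}$. In particular $T_n^*+c$ is homogeneous of degree $-n$.

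Take $h=(k-1)/v_\chi$, so that $w^h/p^{k-1}$ is a unit at $z^k\chi$. By \S\ref{ss:classical}, the inverse roots of $P^{<h}$ at $z^k\chi$ are the numbers $p^{k-1}/\beta$, where $\beta$ runs over the inverse roots of $P(z^2\kappa^{-1},t)$ with $0<v(\beta)<k-1$. The inverse roots of $P^{=h}$ are of two kinds. They are the $p^{k-1}/\beta$ with $v(\beta)=0$, and the $p^{k-1}\alpha$ with $\alpha$ an inverse root of $P^\ord(\kappa,t)\mathcal E(t)$. Therefore
\begin{align*}
p^{(k-1)n}s_{-n}(P^{<h})(z^k\chi)&\equiv T_n^{+*}(\kappa)\pmod{p^{k-1}},\\
p^{(k-1)n}s_{-n}(P^{=h})(z^k\chi)&=(O_n^*+O_{-n}+c)(\kappa).
\end{align*}
The left sides have valuation at least $b(1-v_\chi)$. Let the conductor of $\chi$ tend to infinity. For $f\in\Lambda$ we have $v(f(\kappa))\to\mu(f)$, so $T_n^{+*}$ and $O_n^*+O_{-n}+c$ are divisible by $p^b$. Hence
\[
O_{-n}\equiv-(T_n^*+c)\pmod{p^b},
\]
which is homogeneous of degree $-n$.

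\emph{Step 3: the recurrence.} We now know that $O_n\bmod p^b$ lies in $S$ for all $n\in\mathcal N$. This sequence satisfies a monic linear recurrence over $\Lambda/p^b$, which we first descend to $S$. The localization $S_{(p)}$ embeds in $(\Lambda/p^b)[1/w]$. Its only ideals are the powers of the nilpotent ideal $(p)$, so it is self-injective, and the embedding has an $S_{(p)}$-linear retraction. Apply the retraction to the recurrence and clear denominators. We obtain $F\in S[X]$, with leading coefficient non-zero modulo $p$, that kills $(O_n)_{n\in\mathcal N}$. Here $X$ acts as the shift $n\mapsto n+M$.

Let $\iota:S\to S[y^{\pm1}]$ be the ring homomorphism $[g]\mapsto y^{\deg g}[g]$. By Steps 1 and 2,
\[
\iota(O_n)-y^nO_n=\begin{cases}c\,(y^n-1)&\text{if }n>0,\\0&\text{if }n<0.\end{cases}
\]
This sequence is killed by $\iota(F)(X)\,F(y^{-M}X)$. The leading coefficient of that polynomial is non-zero modulo $p$, so it is not a zero divisor in $S[y^{\pm1}]$. As the sequence vanishes for $n<0$, it vanishes identically. Thus $c=0$ in $\Z/p^b$.
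\end{proof}

\subsection{}
For $f\in\Lambda$ and $a\geq1$, count the non-zero coefficients of the image of $f$ in $(\Z/p^a)[\Gamma/\Gamma^{p^j}]$. This count is non-decreasing in $j$, and we let $\len_a(f)\leq\infty$ be its limit. Clearly $\len_a(f\pm f')\leq\len_a(f)+\len_a(f')$. If $f\in\Z_p[\Gamma]$, then $\len_a(f)$ is the number of coefficients of $f$ not divisible by $p^a$. The following is a form of an inequality of Massey, Costello and Justesen \cite{MCJ}.

\begin{lemma}\label{lem:digits}
If $\mu(f)=0$ and $\lambda(f)$ has $m$ non-zero digits in base $p$, then $\len_1(f)\geq2^m$.
\end{lemma}

\begin{proof}
We work modulo $p$ and use induction on $\lambda(f)$, the case $\lambda(f)=0$ being trivial. Write $f=\sum_{j=0}^{p-1}[\gamma]^jf_j$ with $f_j\in\F_p[\![\Gamma^p]\!]=\F_p[\![w^p]\!]$. Then $\len_1(f)=\sum\len_1(f_j)$. Write $\lambda(f)=p\lambda'+d$ with $0\leq d<p$. The $[\gamma]^j$ are a basis of $\F_p[\![w]\!]$ over $\F_p[\![w^p]\!]$, so $\lambda'$ is the least of the $w^p$-adic valuations of the $f_j$. If only one $f_j$ attains this minimum, then $d=0$. Now apply the inductive hypothesis, for the group $\Gamma^p$, to each $f_j$ that attains it.
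\end{proof}

\subsection{}
Let $A$ be the companion matrix of $P^\ord$, and let $D$ be as in Proposition \ref{prop:halo}. Choose $M_0\geq1$ with $A^{M_0}\equiv1\bmod\m$ that is divisible by $p\,\varphi(N)$ and by $p^f-1$ for all $1\leq f\leq D^2$.

\begin{proposition}\label{prop:many}
Suppose that $M_0\mid M$, and put $a=v(c)+1$. For every $B$ there is a class $\mathcal N'=n_1+Mp^j\Z\subset\mathcal N$ such that $\len_a(T_n)>B$ for all large $n\in\mathcal N'$.
\end{proposition}

\begin{proof}
Write $n=n_0+Mx$ with $x\geq0$. Since $A^M\equiv1\bmod\m$, the element $O_n\in\Lambda$ depends $p$-adically continuously on $x$. Suppose that $\len_a(O_{n_1})>B$ for some positive $n_1\in\mathcal N$. This is visible in a finite quotient of $\Lambda$. In that quotient $T_n=O_{n_1}$ for all large $n$ in a suitable class $n_1+Mp^j\Z$, and we are done. So we may assume that $\len_a(O_n)\leq B$ for all positive $n\in\mathcal N$. It then suffices to find a class on which $\len_a(T_n^+)>2B$ for large $n$.

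Let $b$ be the largest integer for which $(V_b)$ holds. By Proposition \ref{prop:key} we have $b<a$ and $\mu(T_n^+)\geq b$. Choose $h$ at which $(V_{b+1})$ fails. Let $g^<(x)$, $g^=(x)$ and $g^>(x)$ be the images in $R[1/w]/u=\F_p(\!(w)\!)$ of
\[
p^{-b}s_n(P^{<h}),\qquad p^{-b}s_n(P^{=h}),\qquad p^{-b}s_n(P^{>h}).
\]
At least one of the sequences $g^<$ and $g^=$ is non-zero. They satisfy linear recurrences with characteristic roots $\alpha^M$, where $\alpha$ runs over the inverse roots of $P^+\bmod p$ with $0<v_w(\alpha)<h$ and with $v_w(\alpha)=h$ respectively. These two sets of roots are disjoint. So
\[
g^<(x)+g^=(x)=\sum_{\beta,i}\xi_{\beta,i}\binom xi\beta^x,
\]
where $\beta$ runs over the distinct $\alpha^M$ and the constants $\xi_{\beta,i}$ are not all zero.

Among the $\beta$ that occur with a non-zero constant, let $\beta_0$ have the least valuation $\sigma$. Then $0<\sigma\leq Mh$. Let $g_0(x)$ be the sum of the terms with $v_w(\beta)=\sigma$. It is not identically zero, because the sequences $\binom xi\beta^x$ are linearly independent.

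Conjugates have equal valuations, so each $\alpha$ has degree at most $D$ over $\F_p(\!(w)\!)$. A ratio of two of them thus lies in an extension of degree at most $D^2$. By the choice of $M_0$, the ratio $\beta/\beta_0$ is a principal unit whenever $v_w(\beta)=\sigma$. Therefore $\beta_0^{-x}g_0(x)$ is a $p$-adically continuous function of $x$, and its valuation is finite and constant on some class $x=x_1+p^{j_1}y$.

For large $x$ in this class, $g_0(x)$ has smaller valuation than the terms with $v_w(\beta)>\sigma$. It also has smaller valuation than $g^>(x)$. Indeed, multiplication by $u^b$ is a closed embedding of the compact ring $R$ into itself, so \eqref{eq:tail} gives $v_w(g^>(x))-Mhx\to\infty$. We conclude that for all large $y$,
\[
\mu(T_n^+)=b\qquad\text{and}\qquad\lambda(T_n^+)=\lambda_0+\lambda_1y,
\]
for certain integers $\lambda_0$ and $\lambda_1>0$. Choose $m$ with $2^m>2B$. By fixing $y$ modulo $p^m$, we can make the digits of $\lambda_0+\lambda_1y$ in positions $v(\lambda_1),\dots,v(\lambda_1)+m-1$ all non-zero. Lemma \ref{lem:digits} then gives $\len_a(T_n^+)\geq\len_1(p^{-b}T_n^+)>2B$.
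\end{proof}

\subsection{}
Call a set of primes \emph{large} if it contains all but finitely many of the primes in some reduced residue class.

\begin{corollary}\label{cor:primes}
Let $j,j'\geq0$ and let $m$ be prime to $p$. There is a large set of primes $\ell\equiv m\bmod p^{j'}$ for each of which some field $K$ satisfies
\[
\ell\mid f_K\mid p^j\ell\qquad\text{and}\qquad v(b_{K,p^j\ell})\leq e(p^j).
\]
\end{corollary}

\begin{proof}
Let $M'=p^{j'}M_0$, and choose $0<m'<M'$ prime to $M'$ with $m'\equiv m\bmod p^{j'}$. Apply Proposition \ref{prop:many} with $M=p^jM'$, $n_0=p^jm'$ and $B=1+\#\{K:f_K\mid p^j\}$. As $m'$ is prime to $\varphi(N)$, we have $c=c_{p^j}$, so $a=e(p^j)+1$ by Lemma \ref{lem:cusps}. The class $\mathcal N'$ is $p^j$ times a reduced residue class. For every large prime $\ell$ in the latter, more than $B$ coefficients of $T_{p^j\ell}$ have valuation at most $e(p^j)$. By \eqref{eq:fields}, one of them belongs to a field with $f_K\nmid p^j$.
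\end{proof}

\begin{lemma}\label{lem:sums}
If $\mathcal L$ is a large set of primes, then every sufficiently large integer is a sum of distinct elements of $\mathcal L$.
\end{lemma}

\begin{proof}
Folkman \cite{Folkman} proved that if a set of positive integers has at least $x^{1/2+\varepsilon}$ elements up to $x$ for all large $x$, then its subset sums contain an infinite arithmetic progression (see also \cite{SV}). Apply this to the set of every second element of $\mathcal L$, and let $d$ be the difference of the progression. The remaining elements include $d$ primes in a single reduced class modulo $d$, and their subset sums meet every class modulo $d$.
\end{proof}

\begin{theorem}\label{thm:generic}
If $e(1)=0$, and in particular if $p\geq5$, then $\mu(a_i)=0$ for all sufficiently large $i$.
\end{theorem}

\begin{proof}
Corollary \ref{cor:primes} with $j=0$ gives a large set of primes $\ell\neq p$, each with a field $K$ such that $f_K=\ell$ and $z_{K,\ell}=b_{K,\ell}/\ell$ is a unit. Distinct primes give distinct fields. Now combine Lemma \ref{lem:sums} with Proposition \ref{prop:min}.
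\end{proof}

\section{The primes $2$ and $3$}\label{sec:small}

In this section we complete the proofs of Theorems A and B. If $e(1)=0$, then $\mu^*=0$ and Theorem \ref{thm:generic} applies. So we assume that either $p=2$ and $N>1$, or $p=3$ and $4\,\|\,N$. Then $\eta$ is trivial. Moreover each $K$ has unit group $\{\pm1\}$, and so does the endomorphism ring of each ordinary elliptic curve.

\subsection{}\label{ss:special}
Let $Y(N)$ be the set of ordinary points of $Y_0(N)(\bar\F_p)$. Let $Y_{K,n}$ be the set of those defined over $\F_{p^n}$ whose curve has endomorphism algebra $K$. Each such point has exactly two models over $\F_{p^n}$, and they have opposite traces. So for $f_K\mid n$,
\begin{equation}\label{eq:count}
b_{K,n}=\frac{\#Y_{K,n}}{\pi_K^{2n/f_K}-p^n}.
\end{equation}

We define a level $N'$ and a map $\mathrm{pr}:Y(N)\to Y(N')$. If $p=3$ let $m=2$, and if $p=2$ and $9\,\|\,N$ let $m=3$. In these two cases put $N'=N/m^2$. Dividing by the subgroup of order $m$ identifies $Y(N)$ with the set of $(E,C,L_1,L_2)$, where $(E,C)\in Y(N')$ and $L_1\neq L_2$ are lines in $E[m]$. The map $\mathrm{pr}$ forgets the lines. In the remaining case $N'=N$ and $\mathrm{pr}$ is the identity.

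Let $p=2$. Call a point of $Y(N)$ \emph{special} if its image in $Y(N')$ is fixed by an Atkin--Lehner involution $w_d$ with $1<d\,\|\,N'$. The curve $E$ underlying this image then has an endomorphism $\alpha$ with cyclic kernel of order $d$ such that $\alpha^2$ kills $E[d]$. Hence $\alpha^2=-d$. Since $2$ splits in $\End(E)\otimes\Q$, we have $d\equiv7\bmod8$. In particular there are finitely many special points. Two distinct involutions $w_d$ and $w_{d'}$ cannot fix the same point of $Y(N')$, since their product has index $dd'/(d,d')^2\equiv1\bmod8$.

Call $K$ special if it is the field of a special point, and define
\[
\Psi(t)=\prod_x\big(1-[\langle\rho_x\rangle]t^{\deg x}\big).
\]
Here $x$ runs over the Frobenius orbits of special points, $\deg x$ is the size of the orbit, and $\pm\rho_x$ is the unit root over $\F_{2^{\deg x}}$. For odd $p$, and for $N=1$, nothing is special and $\Psi=1$.

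\begin{lemma}\label{lem:orbits}
The number of non-special points of $Y_{K,n}$ is divisible by $p^{e(n)}$. The number of special points is divisible by $p^{e(n)-1}$.
\end{lemma}

\begin{proof}
Consider the number of $\F_{p^n}$-points in a fibre of $\mathrm{pr}$. If $p=3$ it is $0$ or $6$, which settles this case. Suppose that $p=2$ and $9\,\|\,N$. Frobenius has determinant $(-1)^n$ on $E[3]$, so the number is $0$ or $2$ for odd $n$, and $0$ or $12$ for even $n$.

For $p=2$ the Atkin--Lehner group of level $N'$ acts on the $\F_{2^n}$-points of $Y(N')$. It preserves the field $K$ and the number just considered. Its order is $2^{r-1}$ if $9\,\|\,N$, and $2^r$ otherwise. Its stabilizers have order $2$ below special points and are trivial elsewhere. The lemma follows.
\end{proof}

\subsection{}
The function $\nu$ of \S\ref{ss:nu} satisfies $\nu(i+j)\leq\nu(i)+\nu(j)$. So
\[
\mathcal A=\Big\{\sum x_it^i\in\Lambda[\![t]\!]\ :\ \mu(x_i)\geq\nu(i)\text{ for all }i\Big\}
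\]
is a closed subring of $\Lambda[\![t]\!]$, and its elements with constant term $1$ are units in it. Let $P^\spc$ be the product of the $P_K$ over the special fields.

\begin{lemma}\label{lem:ring}
The ring $\mathcal A$ contains $Z_0$, the $Z_K$ for non-special $K$, and $P^\spc/\Psi$. Hence $P\in\Psi\mathcal A$.
\end{lemma}

\begin{proof}
First let $(p,N)\neq(2,9)$. Suppose that $\sum x_it^i=\exp(\sum\beta_nt^n/n)$ lies in $\Lambda[\![t]\!]$ and that $\mu(\beta_n)\geq e(n)$ for all $n$. The identity
\begin{equation}\label{eq:newton}
ix_i=\sum_{n=1}^i\beta_nx_{i-n}
\end{equation}
gives $\mu(ix_i)\geq e(i)$, so the series lies in $\mathcal A$. This is clear when $e$ is constant or $i$ is odd. If $p=2$, $9\,\|\,N$ and $i$ is even, use that the terms with $n$ odd have $\mu\geq2r\geq r+1$.

This criterion applies to $Z_0$ by Lemma \ref{lem:cusps}, and to non-special $Z_K$ by Lemma \ref{lem:orbits}. For $P^\spc/\Psi$, the coefficient of $[g_K]^{n/f_K}$ in $\beta_n$ is $\epsilon y'+(\epsilon+1)y''$. Here $\epsilon\in\Z_2^\times$ is the inverse of the denominator in \eqref{eq:count}, and $y'$ and $y''$ count the non-special and the special points of $Y_{K,n}$. This is divisible by $2^{e(n)}$ by Lemma \ref{lem:orbits}.

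Now let $(p,N)=(2,9)$. Nothing is special, and $\nu(i)=0,1,2,1$ for $i\equiv0,1,2,3\bmod4$. The polynomial $\mathcal E=(1-t)^2(1-t^2)=1-2t+2t^3-t^4$ lies in $\mathcal A$. Expanding the denominator of \eqref{eq:count} gives
\[
Z_K=\prod_x\prod_{j\geq0}\Phi_x\big(2^{j\deg x}\rho_x^{-2j-2}\,t^{\deg x}\big)^{-1}.
\]
Here $x$ runs over the Frobenius orbits in $Y(1)$ with field $K$, and $\Phi_x(y)$ is $\det(1-y\,\mathrm{Frob}_x)$ on the permutation module of the twelve pairs $(L_1,L_2)$. The image of $\mathrm{Frob}_x$ in $\mathrm{PGL}_2(\F_3)\cong S_4$ has sign $(-1)^{\deg x}$. For odd $\deg x$, the polynomial $\Phi_x(y)$ is therefore $\mathcal E(y)(1-y^2)^4$ or $(1-y^4)^3$. For even $\deg x$ it is $(1-y^s)^{12/s}$ with $s\leq3$, and its coefficients of odd degree are divisible by $4$. In all cases the factors lie in $\mathcal A$.
\end{proof}

\subsection{}
It remains to show that the resulting lower bound is attained.

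\begin{lemma}\label{lem:attain}
Let $0\leq j\leq J$, with $j\neq1$ if $(p,N)=(2,9)$. Let $\ell\neq p$ be a prime and $K$ a non-special field with $\ell\mid f_K$ and $v(b_{K,p^j\ell})\leq e(p^j)$. Then $v(z_{K,p^j\ell})\leq\nu(p^j)$.
\end{lemma}

\begin{proof}
Abbreviate $b_n=b_{K,n\ell}$ and $z_n=z_{K,n\ell}$. By \eqref{eq:newton},
\[
p^j\ell\,z_{p^j}=b_{p^j}+\sum_{0<n<p^j}b_nz_{p^j-n}.
\]
Since $\nu(p^j)=e(p^j)-j$, it suffices to show that the sum has valuation greater than $e(p^j)$. By Lemmas \ref{lem:orbits} and \ref{lem:ring}, its $n$-th term has valuation at least $e(n)+\nu(n)$, and $\nu(n)\geq1$. This is enough unless $p=2$, $9\,\|\,N$ and $n$ is odd. Then the bound is $2r$, which exceeds $r+1$ if $N\neq9$.

If $N=9$ we are left with $j=2$ and the terms $b_1z_3+b_3z_1$. All four numbers are even, and \eqref{eq:newton} gives $z_1\equiv b_1$ and $z_3\equiv b_3\bmod4$. So $b_1z_3+b_3z_1\equiv2b_1b_3\equiv0\bmod8$, as required.
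\end{proof}

\begin{theorem}\label{thm:exact}
We have $\mu(a_i)\geq\mu^*(i)$ for all $i$, with equality for all sufficiently large $i$.
\end{theorem}

\begin{proof}
The inequality holds because $P\in\Psi\mathcal A$. For the converse, we claim that every large $i$ is a sum $\sum i_K$ over non-special fields with $\sum v(z_{K,i_K})\leq\nu(i)$.

We use the fields given by Corollary \ref{cor:primes}. After discarding finitely many $\ell$, they are non-special, Lemma \ref{lem:attain} applies to them, and distinct primes $\ell$ give distinct fields. Suppose first that $p^J\mid i$. Take $j=J$, and write $i/p^J$ as a sum of distinct primes $\ell$ by Lemma \ref{lem:sums}. As $\nu(p^J)=0$, this proves the claim for such $i$, and any given finite set of fields can be avoided.

If $j=v(i)<J$, choose one prime $\ell$ for this $j$ with $p^j\ell\equiv i\bmod p^J$, depending only on $i\bmod p^J$. Its field contributes at most $\nu(p^j)=\nu(i)$, and we apply the first case to $i-p^j\ell$. When $(p,N)=(2,9)$ and $i\equiv2\bmod4$, use instead two primes $\ell\equiv1\bmod4$ with $j=0$. They contribute at most $2=\nu(i)$. This proves the claim.

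Write $P^\spc=\sum x_kt^k$, and let $j$ attain the minimum defining $\mu^*(i)$. Since $\Psi\in P^\spc\mathcal A$, there is a $k\leq j\leq\deg\Psi$ with $\mu(x_k)+\nu(j-k)\leq\mu(\psi_j)$. By subadditivity, $\mu(x_k)+\nu(i-k)\leq\mu^*(i)$. As in Proposition \ref{prop:min}, $\mu(x_k)$ is attained by a decomposition of $k$ over the special fields. Adding the decomposition of $i-k$ given by the claim, we get $\mu(a_i)\leq\mu^*(i)$.
\end{proof}

\subsection{}\label{ss:odd-degree}
We finish the proof of Theorem A(a). If $p=3$, or if $p=2$ and $N\not\equiv7\bmod8$ is a prime power, then $\Psi=1$. So $\mu(a_i)\geq\nu(i)\geq1$ for $p\nmid i$. If $p=2$ and $r\geq2$, then every $T_n$ is even by Lemmas \ref{lem:cusps} and \ref{lem:orbits}. So $a_i$ is even for odd $i$ by \eqref{eq:newton}.

Finally let $p=2$ and $N=\ell^a\equiv7\bmod8$, so that $\ell\equiv7\bmod8$ and $a$ is odd. The special points are the pairs $(E,\ker\alpha)$, where $\alpha^2=-N$ and $\ker\alpha$ is cyclic. The conductor of $\End(E)$ is odd, so such an $\alpha$ exists exactly when $\End(E)$ has discriminant $-N$. By Deuring's theorem, the number of special points is the class number of this order. That is $\ell^{(a-1)/2}$ times the class number of $\Q(\sqrt{-\ell})$, and it is odd by genus theory. So \emph{$\Psi$ has odd degree and unit leading coefficient}. Since $\nu$ vanishes on the even integers, $\mu^*=0$. \qed

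\section{Zeroes, examples and questions}

\subsection{}
In the last case above, the coefficients of even index are non-zero modulo $2$, but their $\lambda$-invariants are abnormally large. This forces zeroes towards the boundary.

\begin{theorem}\label{thm:zeroes}
Let $p=2$ and $N=\ell^a\equiv7\bmod8$. For all $i$ in some infinite arithmetic progression, $a_i$ has a zero of positive valuation $O(1/i)$.
\end{theorem}

\begin{proof}
At an even weight $z^2\chi$, the ordinary eigenvalues have complex absolute value $\sqrt2$, so $P(z^2\chi,-1)\neq0$. Hence $P^\ord(-1)$ is a non-zero element of $\Lambda$, and we can fix an even $\chi$ with $P(\chi,-1)\neq0$. Consider the Laurent series
\[
\Theta(t)=P(z^2\chi^{-1},t^{-1})\,P(\chi,t)\,\mathcal E(t)=\sum_{j\in\Z}\theta_jt^j.
\]
We have $\mathcal E(1)=0$. Also $\mathcal E(-1)\neq0$, because $2$ has odd order modulo $N$. So $\Theta(1)=0\neq\Theta(-1)$, and $\Theta$ has non-zero coefficients of both parities.

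For even $k\geq2$ let $d_k=\dim S_k(\chi)$. By \S\ref{ss:classical}, $P(z^k\chi,2^{1-k}t)$ is a constant multiple of $t^{d_k}\Theta_k(t)$, where
\[
\Theta_k(t)=\det\big(1-t^{-1}U_2\mid S_k(\chi^{-1})\big)\,P(z^{2-k}\chi,t)\,\mathcal E(t).
\]
The series $\Theta_k$ has Gauss norm $1$. Its first factor is congruent to $P(z^k\chi^{-1},t^{-1})$ modulo $2^{k-1}$. So $\Theta_k\to\Theta$ in the Gauss norm when $k\to\infty$ and $k\to2$ in $\Z_2$.

On the class $k\equiv2\bmod24$, the dimension $d_k$ is an increasing affine function of $k$ of constant parity. Fix $j$ of that parity with $\theta_j\neq0$, and put $\beta=v(\theta_j)$. Let $k$ run over the large integers congruent to $2$ modulo $3\cdot2^s$, with $s\geq3$ so large that the $j$-th coefficient of $\Theta_k$ has valuation $\beta$. The even integers $i=d_k+j$ then run over an arithmetic progression.

Put $h=(k-1)/v_\chi$ and write $P_h=\sum f_nt^n$, so that $f_n=w^{c-hn}a_n\in R$ for some $c$. By Proposition \ref{prop:halo}, $P_h$ has Gauss norm $1$ at $z^k\chi$. Comparing with $\Theta_k$ gives $v(f_i(z^k\chi))=\beta$. Expand $f_i=\sum_m\xi_mw^m$ in $\Lambda[1/w]$. Since $f_i\in R$, we have $v(\xi_m)\geq\max(0,-m)$. Some $m$ satisfies $v(\xi_m)+mv_\chi\leq\beta$. As $v_\chi\leq1/2$, this $m$ satisfies
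\[
m\leq\beta/v_\chi\qquad\text{and}\qquad v(\xi_m)\leq2\beta.
\]

Now reduce modulo $2$. Elements of $\mathcal A$ become series in $t^2$, and so does $\Psi^2$. Hence $\Psi P$ is a series in $t^2$ modulo $2$. By \S\ref{ss:odd-degree}, $\Psi$ has odd degree $g$ and $\psi_g$ is a unit. The coefficient of $t^{i+g}$ therefore expresses $a_i\bmod2$ as an $\F_2[\![w]\!]$-linear combination of $a_{i+1},\dots,a_{i+g}$. It follows that $f_i\bmod u$ is divisible by $w^h$. It is non-zero for large $k$, by Theorem A(a).

So the first unit coefficient of $f_i$ has some index $m'\geq h$. For large $k$ we have $h>\beta/v_\chi$, and the segment of the Newton polygon of $f_i$ ending at $(m',0)$ gives a zero $w_i$ of $a_i$ with
\[
0<v(w_i)\leq\frac{2\beta}{h-\beta/v_\chi}.
\]
Both $h$ and $i$ are increasing affine functions of $k$, so this is $O(1/i)$.
\end{proof}

\subsection{}
The following table gives one period of $\mu^*$ in some small cases.
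\begin{center}
\begin{tabular}{c|c|c|l}
$p$&$N$&$\Psi$&$\mu^*(0),\mu^*(1),\dotsc$\\\hline
2&3&$1$&$0,1$\\
2&7&$1-[g_{\Q(\sqrt{-7})}]\,t$&$0$\\
2&9&$1$&$0,1,2,1$\\
2&15&$1-[g_{\Q(\sqrt{-15})}]\,t^2$&$0,2,0,2$\\
2&21&$1$&$0,2,1,2$\\
3&4&$1$&$0,1,1$
\end{tabular}
\end{center}
The first two rows agree with the tables in \cite{BP}. For $N=7$, Lemma \ref{lem:ring} gives $a_{2i+1}\equiv[g_{\Q(\sqrt{-7})}]\,a_{2i}\bmod2$. This explains why the $\lambda$-invariants $0,2,2,2,2,6,6,6,6$ computed there for $a_1,\dots,a_9$ satisfy $\lambda(a_{2i})=\lambda(a_{2i+1})$.

\subsection{}
We end with two problems that our method does not settle.

\begin{question}
For fixed $p\geq5$, how fast can the largest index $i$ with $\mu(a_i)>0$ grow with $N$?
\end{question}

\begin{question}
For odd $p$ and fixed $N$, do the zeroes of the non-zero $a_i$ stay away from the boundary of weight space?
\end{question}

\end{document}
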